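# Iterating the canonical Adams–Hilton model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess, Parent, Scott and Tonks showed that the cobar construction on the chains of a 1-reduced simplicial set carries a natural coassociative coproduct, for which the comparison with Kan's loop group is a coalgebra map up to strong homotopy. They asked whether this can be iterated. We prove that, for $n\ge2$, their theorem extends to the $n$-fold cobar construction of $n$-reduced simplicial sets if and only if the ground ring is a $\mathbb Q$-algebra. Over the integers the double cobar construction has no natural Hopf algebra structure, whatever connectivity is assumed. We also disprove their conjecture on suspensions, in the form in which it was stated.

## Introduction

Let $K$ be a 1-reduced simplicial set. The cobar construction $\Omega C(K)$ is a small model for the chains on the loop group $GK$, to which it is compared by Szczarba's quasi-isomorphism $Sz_K$. To reach the second loop space by the same method, one needs a coassociative coproduct on this model.

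Baues [Ba2] found such a coproduct $\psi_K$. Hess, Parent, Scott and Tonks [HPST] obtained it by homological perturbation theory and proved that $Sz_K$ is a coalgebra map up to strong homotopy, or *DCSH map*. Franz [Fr] later showed that $Sz_K$ is strictly comultiplicative, and Medina-Mardones and Rivera [MR] extended Baues's coproduct to a monoidal $E_\infty$-structure.

These results concern a single loop space. At the end of section 4 of [HPST], the authors ask whether, for 2-reduced $K$, there is a natural coassociative coproduct on $\Omega\Omega C(K)$ for which the comparison with $C(G^2K)$ is a DCSH map. Baues had already pointed out that his geometric method does not carry over to this stage [Ba1], [Ba2]. The coproduct of Saneblidze and Umble [SU] is not coassociative, and the known general methods of iteration use $A_\infty$- or $E_\infty$-structures [Sm], [KS], [Fs]. We know of no earlier result that excludes all coproducts. The closest in spirit is the theorem of Markl and Shnider [MS] that the associahedra have no coassociative operadic diagonal.

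In this article we determine exactly when the theorem of [HPST] can be iterated.

**Main Theorem.** *Let $n\ge2$ and let $R$ be a commutative ring. The cobar construction on $C(K;R)$ can be iterated $n$ times, naturally in the $n$-reduced simplicial set $K$, with a Hopf algebra structure at each stage for which the comparison with $C(G^jK;R)$ is a DCSH map, if and only if $R$ is a $\mathbb Q$-algebra.*

The failure is not a matter of naturality. For each prime that is not invertible in $R$, a single finite simplicial set is a counterexample (Theorem 3.2). For $n=2$ and the prime 3 it has only two nondegenerate simplices besides the base point.

Over $\mathbb Z$, neither higher connectivity nor dropping the comparison map helps. For every $r\ge2$, the functor $\Omega\Omega C(K)$ on $r$-reduced simplicial sets has no natural Hopf algebra structure at all (Theorem 4.1).

It is conjectured in [HPST] that on iterated suspensions the construction can be continued, with comparison maps that are morphisms of Alexander–Whitney coalgebras. We show that this is false for every number of suspensions (Theorem 5.1).

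Section 1 contains two elementary lemmas. In section 2 we construct the iteration over $\mathbb Q$. Cocommutative rational models go back to Quillen [Q] and Anick [An], and were applied to the cobar construction by Baues [Ba3] and Quesney [Qs]. What we add is the natural compatibility with the comparison maps at every stage. In section 3 we complete the proof of the Main Theorem by a counting argument. Sections 4 and 5 treat high connectivity and suspensions.

Two variants remain open. We do not know whether Theorem 4.1 has an analogue at odd primes for $r>2$. Nor do we decide the weaker form of the suspension conjecture in which the last comparison map is only required to be a DCSH map.

### Preliminary definitions, terminology and notation

We write $C(K)$ for the normalized chains with coefficients in $R$, and $\mathbf{sSet}_r$ for the category of $r$-reduced simplicial sets. Put $[N]=\{0,\dots,N\}$ and $\Delta^N_r=\Delta^N/\mathrm{sk}_r\Delta^N$. The face of a simplex $x$ spanned by the vertices $a_0,\dots,a_m$ is denoted $x_{a_0\dots a_m}$. The functor $G$ sends $\mathbf{sSet}_r$ to $\mathbf{sSet}_{r-1}$.

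Coalgebras are coassociative and counital. For a connected chain coalgebra $C$, let $\Omega C=T(s^{-1}C_+)$ be its cobar construction, and let $\widehat\Omega C$ be the degreewise completion of $\Omega C$ with respect to word length. The two agree if $C$ is simply connected.

**Definition** (cf. [GM]). A chain map $f:C\to C'$ is a *DCSH map* if there is a map of chain algebras $\widetilde\Omega f:\Omega C\to\widehat\Omega C'$ with
$$\widetilde\Omega f(s^{-1}c)=s^{-1}f(c)+\text{longer words}.$$
It is a *natural* DCSH map if $\widetilde\Omega f$ is natural.

The components of $\widetilde\Omega f$ are the higher homotopies in the operadic description of [HPST, §1]. DCSH maps are closed under composition. Our negative results hold a fortiori if $\widetilde\Omega f$ is required to land in $\Omega C'$. In the Main Theorem the completion matters only at the last stage, and not even there if $K$ is $(n+1)$-reduced.

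We use the following facts from [Fr, §3, Corollary 1.2, Proposition A.1].

* For reduced $X$, the chain algebra $\Omega C(X)$ is a natural bialgebra with coproduct $\psi_X$, and $1+s^{-1}x$ is group-like for every 1-simplex $x$.
* For 1-reduced $X$, this coproduct is that of Baues and of [HPST]. On an $N$-simplex,
$$\psi_X(s^{-1}x)=\sum_{0<a_1<\dots<a_m<N}\pm\, s^{-1}x_{0\dots a_1}\cdots s^{-1}x_{a_m\dots N}\otimes s^{-1}x_{0a_1\dots a_mN},$$
where a factor coming from a 1-simplex is read as 1.
* For 1-reduced $X$, the map $Sz_X:\Omega C(X)\to C(GX)$ is a natural quasi-isomorphism of chain bialgebras.

Modulo 2, the component of $\psi_X$ of word length $(1,1)$ is therefore Steenrod's cup-one coproduct
$$\Delta_1x=\sum_{i<j}x_{i\dots j}\otimes x_{0\dots i\,j\dots N}.\tag{0.1}$$

**Definition.** Let $r\ge n$. A *cobar tower of height $n$* on $\mathbf{sSet}_r$ consists of functors $A_1,\dots,A_n$ to chain Hopf algebras and natural quasi-isomorphisms of chain algebras $\theta_j:A_j(K)\to C(G^jK)$ such that

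1. $A_1(K)=(\Omega C(K),\psi_K)$ and $\theta_1=Sz_K$;
2. each $\theta_j$ is a natural DCSH map, with a chosen extension $\widetilde\Omega\theta_j$, where $\widetilde\Omega\theta_1=\Omega Sz_K$;
3. $A_{j+1}=\Omega A_j$ as a chain algebra, and $\theta_{j+1}=Sz_{G^jK}\circ\widetilde\Omega\theta_j$.

For $j<n$, both $A_j(K)$ and $C(G^jK)$ are simply connected, so condition 3 makes sense. The Main Theorem says that a tower of height $n\ge2$ exists on $\mathbf{sSet}_n$ if and only if $R$ is a $\mathbb Q$-algebra.

## 1. Models and homotopies

We record here the forms of the acyclic models method and of homotopy invariance that we need. Both are standard.

**Definition.** A *model* in $\mathbf{sSet}_r$ is a finite wedge of simplicial sets $\Delta^N_r$. A functor from $\mathbf{sSet}_r$ to $R$-modules is *projective* if it is a direct summand of a direct sum of functors $R[\mathbf{sSet}_r(M,-)]$, with each $M$ a model.

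The functor $C_N$ is projective for $N>r$, since $C_N(K)$ is a natural summand of $R[K_N]$. Tensor products of projective functors are projective, because the wedge is the coproduct in $\mathbf{sSet}_r$.

**Lemma 1.1.** *Let $f:P\to Y$ and $g:Z\to Y$ be natural transformations, with $P$ projective. If $f(P(M))\subseteq g(Z(M))$ for every model $M$, then $f$ lifts naturally through $g$.*

*Proof.* Write $P$ as a retract of a sum of functors $R[\mathbf{sSet}_r(M,-)]$ and apply Yoneda's lemma to each summand. ∎

**Lemma 1.2.** *Let $f,g:C\to C'$ be natural chain maps of connected coalgebras, equal in degree 0, with $f-g=dh+hd$ for a natural map $h:C_+\to C'_+$. If $f$ is a natural DCSH map, then so is $g$.*

*Proof.* Let $F=\widetilde\Omega f$. Define an algebra map $F'$ and an $(F,F')$-derivation $H$ on generators $v=s^{-1}c$, by induction on degree, by
$$H(v)=-s^{-1}h(c),\qquad F'(v)=F(v)-dH(v)-H(dv).$$
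This is possible because $dv$ involves only generators of lower degree. By induction, $F-F'=dH+Hd$ on the subalgebra that these generate. Hence $dF'(v)=F(dv)-dH(dv)=F'(dv)$. The linear part of $F'$ is $f-dh-hd=g$. ∎

## 2. The rational cobar tower

In this section $R=\mathbb Q$ until the last line. We first replace $\psi_X$ by a cocommutative coproduct, and then show that such a coproduct can be lifted along natural quasi-isomorphisms.

Natural Lie models of simplicial sets are known [CG], [BFMT]. We give a direct construction, since we need to compare the result with $\psi_X$.

**Proposition 2.1.** *There is a functor $\mathfrak L$ from $\mathbf{sSet}_1$ to positively graded chain Lie algebras and a natural identification of chain algebras $\Omega C(X)=U\mathfrak L(X)$ for which the identity map $U\mathfrak L(X)\to(\Omega C(X),\psi_X)$ is a natural DCSH map.*

*Proof.* We work on $\mathbf{sSet}_0$ with completions, which disappear on restriction to $\mathbf{sSet}_1$. Let $V=s^{-1}C_+(X)$, with linear differential $d_1$, and let $\widehat T=\widehat\Omega C(X)$, filtered by word length. Tensor powers of $\widehat T$ are completed with respect to total word length.

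A model $M$ has the homotopy type of a wedge of circles. Hence $(V(M),d_1)$, its tensor powers and their direct summands are acyclic in positive degrees. Removing leading terms one at a time, we obtain the following statement.

$(\ast)$ *On a model, in any tensor power of the augmentation ideal of $\widehat T$, a cycle of positive degree and of filtration $p$ is the boundary of an element of filtration $p$.*

*Step 1: degrees 0 and 1.* We change generators by a natural continuous algebra automorphism $\alpha$ with linear part the identity. For a 1-simplex $x$ and $v=s^{-1}x$, put $\alpha(v)=\log(1+v)$.

For a 2-simplex $x$ and $v=s^{-1}x$, let $a,b,c$ be the desuspensions of $x_{01},x_{12},x_{02}$, and let $e=(1+a)(1+b)-1$. Then $dv=c-e$. Put
$$\alpha(v)=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{i=0}^{m-1}c^i\,v\,e^{m-1-i},$$
so that $d\alpha(v)=\log(1+c)-\log\bigl((1+a)(1+b)\bigr)$. In higher degrees put $\alpha(v)=v$. By the Baker–Campbell–Hausdorff formula, $D=\alpha^{-1}d\alpha$ sends $V_0$ and $V_1$ to Lie series.

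*Step 2: higher degrees.* Write $D=d_1+D_2+\cdots$, where $D_k(V)\subseteq V^{\otimes k}$. The Dynkin idempotent gives a natural splitting of complexes $V^{\otimes k}=\mathbb L^k\oplus E^k$, where $\mathbb L^k$ consists of the Lie elements.

Suppose that $D_i(V)\subseteq\mathbb L^i$ for $i<k$, and let $\epsilon:V\to E^k$ be the second component of $D_k$. The equation $D^2=0$ gives $d_1\epsilon+\epsilon d_1=0$, and $\epsilon$ vanishes on $V_{\le1}$. We construct a natural map $u:V\to E^k$ of degree 0, vanishing on $V_{\le1}$, with $d_1u-ud_1=\epsilon$. For $j\ge2$, the map $\epsilon+ud_1$ sends $V_j$ to cycles of positive degree, so Lemma 1.1 provides $u$ on $V_j$.

Conjugating $D$ by $v\mapsto v-u(v)$ replaces $D_k$ by $D_k-\epsilon$. It changes neither the $D_i$ with $i<k$ nor the restriction of $D$ to $V_{\le1}$. These corrections converge as $k$ grows. We may therefore assume that $d\alpha(V)$ consists of Lie series in $\alpha(V)$, with $\alpha$ unchanged on $V_0$.

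Declaring $\alpha(V)$ primitive now defines a natural cocommutative coproduct $\chi$ on $\widehat T$ that commutes with $d$. For a 1-simplex $x$, the element $1+s^{-1}x=\exp\alpha(s^{-1}x)$ is group-like for both $\chi$ and $\psi_X$. Hence $\chi=\psi_X$ in degree 0.

*Step 3: the higher homotopies.* Let $Y$ be the desuspension of the augmentation ideal of $\widehat T$. Let $\delta_\chi$ and $\delta_\psi$ be the quadratic parts of the two cobar differentials, and let $d$ denote the linear part. We need natural, continuous, filtration-preserving maps $f_m:Y\to Y^{\widehat\otimes m}$ of degree 0, with $f_1=1$ and
$$df_m-f_md=\sum_{i+j=m}(f_i\otimes f_j)\delta_\chi-\delta_\psi f_{m-1}.$$
Call the right side $O_m$. The equations for $f_1,\dots,f_{m-1}$ imply, as usual, that $dO_m+O_md=0$.

We define $f_m$ on $s^{-1}\widehat T_t$ by induction on $t$. The map $O_m+f_md$ is already defined there and takes values in cycles. After undoing the $m$ desuspensions, these cycles have degree $t+m-2$. This is positive unless $(t,m)=(0,2)$, in which case the map is $\delta_\chi-\delta_\psi=0$. By $(\ast)$ and Lemma 1.1, we can define $f_m$ on each projective functor $s^{-1}(V^{\otimes p})_t$, with values in filtration $p$. We then extend by continuity.

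For 1-reduced $X$, take $\mathfrak L(X)$ to be the free Lie algebra on $\alpha(V)$. ∎

The next proof follows the pattern of Anick's degree-by-degree argument [An].

**Proposition 2.2.** *Let $(TW,d)$ be a functor from $\mathbf{sSet}_r$ to chain algebras, where $W$ is positively graded and projective in each degree. Let $\mathfrak g$ be a functor to positively graded chain Lie algebras, and let $\varphi:(TW,d)\to U\mathfrak g$ be a natural quasi-isomorphism of chain algebras.*

*Then there are a natural differential $\partial$ on the free Lie algebra $\mathbb LW$, a natural isomorphism of chain algebras $\alpha:U(\mathbb LW,\partial)\to(TW,d)$ and a natural Lie map $\lambda:(\mathbb LW,\partial)\to\mathfrak g$ such that $\varphi\alpha$ and $U\lambda$ are naturally homotopic.*

*Proof.* For a chain Lie algebra $\mathfrak h$, symmetrization is a natural isomorphism of complexes $\mathrm{Sym}\,\mathfrak h\cong U\mathfrak h$ [Q, Appendix B]. Write $U^{\ge2}\mathfrak h$ for the image of $\mathrm{Sym}^{\ge2}\mathfrak h$.

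We construct $\partial$, $\alpha$, $\lambda$ and a $(\varphi\alpha,U\lambda)$-derivation $H$ with $dH+H\partial=\varphi\alpha-U\lambda$, by induction on degree. Suppose that they are defined on $\mathfrak h=\mathbb L(W_{<j})$ and that $\alpha:U\mathfrak h\to T(W_{<j})$ is an isomorphism.

Then $U\lambda$, and hence its retract $\lambda$, is bijective on homology in degrees $\le j-2$ and surjective in degree $j-1$. Both Lie algebras are positively graded. By the Künneth theorem, $U^{\ge2}\mathfrak h\to U^{\ge2}\mathfrak g$ is therefore injective on $H_{j-1}$ and surjective on $H_j$. In other words, its mapping cone has $H_j=0$.

For $w\in W_j$ put
$$z=\alpha^{-1}(dw),\qquad u=\varphi(w)-H(z).$$
Then $\partial z=0$ and $du=U\lambda(z)$. Write $z=z_1+z_2$ and $u=u_1+u_2$, with $z_1\in\mathfrak h$, $u_1\in\mathfrak g$, and $z_2,u_2$ in $U^{\ge2}$. The pair $(z_2,u_2)$ defines a cycle of degree $j$ in the mapping cone. By Lemma 1.1 there are $y\in U^{\ge2}\mathfrak h$ and $v\in U^{\ge2}\mathfrak g$, natural and linear in $w$, with
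$$\partial y=z_2,\qquad u_2-U\lambda(y)=dv.$$
Define
$$\partial w=z_1,\quad\alpha(w)=w-\alpha(y),\quad\lambda(w)=u_1,\quad H(w)=v-H(y).$$
Then $d\alpha(w)=\alpha(z_1)$ and $d\lambda(w)=\lambda(z_1)$. Moreover,
$$\varphi\alpha(w)=u+H(z)-U\lambda(y)-dH(y)-H(z_2)=\lambda(w)+dH(w)+H(\partial w).$$
Since $\alpha(y)\in T(W_{<j})$, the extended map $\alpha$ is again an isomorphism. ∎

**Theorem 2.3.** *If $R$ is a $\mathbb Q$-algebra, then for every $n$ there is a cobar tower of height $n$ on $\mathbf{sSet}_n$, with $A_j$ cocommutative for $j\ge2$.*

*Proof.* Suppose that $A_j$ and $\theta_j$ have been constructed over $\mathbb Q$ for some $j<n$. Then $X=G^jK$ is 1-reduced. The map
$$\varphi=\widetilde\Omega\theta_j:\Omega A_j(K)\to\Omega C(X)=U\mathfrak L(X)$$
is a quasi-isomorphism. Indeed, the filtrations by word length are finite in each degree, and the associated graded map consists of the tensor powers of $s^{-1}\theta_j$.

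The generators $W=s^{-1}(A_j)_+$ are positively graded. In each degree they form a finite sum of tensor products of functors $C_N$, so they are projective.

Apply Proposition 2.2, and use $\alpha$ to transport the cocommutative coproduct of $U\mathbb LW$ to $A_{j+1}=\Omega A_j$. Then $\theta_{j+1}=Sz_X\circ\varphi$ is a quasi-isomorphism of algebras, and it is naturally homotopic to the composite
$$A_{j+1}\xrightarrow{\;U\lambda\circ\alpha^{-1}\;}U\mathfrak L(X)\xrightarrow{\;1\;}(\Omega C(X),\psi_X)\xrightarrow{\;Sz_X\;}C(GX).$$
The outer maps are coalgebra maps, and the middle one is a natural DCSH map by Proposition 2.1. By Lemma 1.2, $\theta_{j+1}$ is a natural DCSH map.

For general $R$, extend scalars. ∎

## 3. A counting obstruction

We now prove the converse of Theorem 2.3. A coalgebra model of a space gives a quadratic presentation of the completed group algebra of its fundamental group. Bézout's inequality bounds the size of an algebra with such a presentation.

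The same argument applies to $A_\infty$-coalgebras. We say that a connected $A_\infty$-coalgebra $C$ has *arity at most $d$* if the differential of $\Omega C$ sends generators to sums of words of length at most $d$. A coalgebra has arity at most 2. DCSH maps are defined as before.

**Proposition 3.1.** *Let $\Bbbk$ be a field of characteristic $p$, and let $Y$ be a reduced simplicial set with $\pi_1Y=\mathbb Z/p^a$. Let $C$ be a connected $A_\infty$-coalgebra of arity at most $d$, with $g=\dim C_1$ finite. If there is a DCSH quasi-isomorphism $C\to C(Y;\Bbbk)$, then $p^a\le d^g$.*

*Proof.* We may assume that $\Bbbk$ is infinite. Let $\Lambda_N(C)=H_0(\Omega C/\Omega^{>N}C)$, where $\Omega^{>N}C$ is spanned by the words of length greater than $N$. The word-length filtration of this quotient is finite, so the DCSH quasi-isomorphism induces an isomorphism of algebras $\Lambda_N(C)\cong\Lambda_N(C(Y))$.

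The algebra $\Lambda_N(C(Y))$ is generated by the units $1+s^{-1}y$, for $y\in Y_1$, and the 2-simplices impose the edge-path relations on them. It is thus the quotient of $\Bbbk[\pi_1Y]\cong\Bbbk[t]/(t^{p^a})$ by the $(N+1)$-st power of the augmentation ideal. For $N\ge p^a$ it is commutative and has dimension $p^a$.

Let $\mathcal O=\Bbbk[[x_1,\dots,x_g]]$, with maximal ideal $\mathfrak m$. Since $\Lambda_N(C)$ is commutative for large $N$, it equals $\mathcal O/(J+\mathfrak m^{N+1})$, where $J$ is generated by the differentials of the elements of $s^{-1}C_2$. These are polynomials of degree at most $d$. By Nakayama's lemma, $\dim\mathcal O/J=p^a$.

By prime avoidance, there are linear combinations $f_1,\dots,f_g$ of these polynomials that form a system of parameters in $\mathcal O$, and hence a regular sequence. Put $\mu=\dim\mathcal O/(f_1,\dots,f_g)$, so that $\mu\ge p^a$. Choose polynomials $b_1,\dots,b_\mu$ representing a basis of this quotient, and let $c$ bound their degrees.

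By regularity, the polynomials $b_if_1^{e_1}\cdots f_g^{e_g}$ are linearly independent. Counting those with $\sum e_j\le N$ gives
$$\mu\binom{N+g}g\le\binom{dN+c+g}g.$$
Letting $N$ tend to infinity, we obtain $\mu\le d^g$. ∎

**Theorem 3.2.** *Let $n\ge2$, let $q=\lfloor n/2\rfloor+2$, and let $p$ be a prime that is not invertible in $R$. There is a finite $n$-reduced simplicial set $K$ with the following property. No connected, $R$-free $A_\infty$-coalgebra $C$ of arity less than $q$, with $C_1\cong C_{n+1}(K)$, admits a DCSH quasi-isomorphism to $C(G^nK)$.*

*Proof.* A quasi-isomorphism of non-negatively graded free complexes is a homotopy equivalence. We may therefore replace $R$ by a residue field of characteristic $p$.

Let $M=p^a$ and $\ell=\lceil\log_qM\rceil$. Write
$$q^\ell-M=\sum_{i=0}^{\ell-1}\delta_i\,q^{\ell-1-i},\qquad0\le\delta_i<q.$$
The nondegenerate simplices of $K$ have dimensions $0$, $n+1$ and $n+2$. Those of dimension $n+1$ are
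$$c_1,\dots,c_{q-1},\quad e_1,\dots,e_{\ell-1}.$$
Put $e_0=c_1$, and let $c_0$ and $e_\ell$ be the base point.

The faces of an $(n+2)$-simplex may be prescribed freely, since all $n$-simplices are trivial. Such a simplex has $q$ faces of even index and at least two of odd index. We attach the following $(n+2)$-simplices, where all faces not mentioned are the base point.

* For $2\le i<q$: a simplex with $i$ of its even faces equal to $c_1$, and with $\partial_1=c_i$.
* For $0\le i<\ell$: a simplex with all its even faces equal to $e_i$, with $\partial_1=e_{i+1}$, and with $\partial_3=c_{\delta_i}$.

In integral homology these impose $c_i=ic_1$ and $e_{i+1}=qe_i-\delta_ic_1$. The last of these relations reads $Mc_1=0$. By the Hurewicz theorem,
$$\pi_1G^nK=\pi_{n+1}K=\mathbb Z/M.$$

Here $g=q+\ell-2<q-1+\log_qM$. If $C$ exists, then Proposition 3.1 with $d=q-1$ gives
$$M\le(q-1)^{q-1}M^{\log_q(q-1)}.$$
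This is false for large $a$. ∎

*Proof of the Main Theorem.* Sufficiency is Theorem 2.3. Conversely, in any tower on $\mathbf{sSet}_n$, the lowest nonzero degree of $A_j(K)_+$ consists of $s^{-j}C_{n+1}(K)$, by induction on $j$. Thus $A_n(K)_1\cong C_{n+1}(K)$. Since $q\ge3$, Theorem 3.2 shows that every prime is invertible in $R$. ∎

**Example.** Let $K$ have one nondegenerate 3-simplex $e$ and one nondegenerate 4-simplex, with faces $(e,*,e,*,e)$. Then $\pi_3K=\mathbb Z/3$ and $g=1$. Since $3>2^1$, no coassociative coproduct on $\Omega\Omega C(K;\mathbb Z)$ makes the comparison with $C(G^2K;\mathbb Z)$ a DCSH map.

**Remark.** For $n=1$ one has $q=2$, and the obstruction disappears. In this sense the theorem of [HPST] holds integrally because a 3-simplex has only two faces of each parity.

## 4. Highly connected simplicial sets

The obstruction of section 3 lies in the lowest possible degree, so one might hope to avoid it by assuming more connectivity. We show that this is impossible over $\mathbb Z$.

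**Theorem 4.1.** *Suppose that 2 is not invertible in $R$, and let $r\ge2$. The functor $K\mapsto\Omega(\Omega C(K),\psi_K)$ on $\mathbf{sSet}_r$ admits no natural coassociative, counital coproduct that is a map of chain algebras. In particular, there is no cobar tower of height at least 2 on $\mathbf{sSet}_r$.*

Suppose that $\psi$ is such a coproduct. We may assume that $R$ is a field $\Bbbk$ of characteristic 2. We extract from $\psi$ a Lie bracket on cochains, and show that the Jacobi identity is incompatible with the support that this bracket must have.

Write $F=\Omega\Omega C(K)$. Its module of generators is $\bigoplus_{a\ge1}W^a$, where $W^a=s^{-1}(s^{-1}C_+(K))^{\otimes a}$. A cochain $x$ of positive degree defines a functional $\hat x$ on $W^1=s^{-2}C_+(K)$. We extend it by zero on the other $W^a$, on the unit and on decomposables. For cochains $x,y$ of degrees $p,q$, define cochains of degree $p+q-2$ by
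$$(x*y)(\sigma)=(\hat x\otimes\hat y)\psi(s^{-2}\sigma),\qquad[x,y]=x*y+y*x.$$
Put $x\smile_1y=(x\otimes y)\Delta_1$.

**Lemma 4.2.** *The bracket satisfies the Jacobi identity, and*
$$\delta(x*y)+\delta x*y+x*\delta y=x\smile_1y+y\smile_1x.\tag{4.1}$$

*Proof.* We first show that $(\hat x\otimes\hat y)\psi$ vanishes on $W^a$ for $a\ge2$. By naturality it is enough to consider the word formed by the top simplices of $\Delta^{N_1}_r\vee\dots\vee\Delta^{N_a}_r$.

Collapsing any one wedge summand kills this word. So every term of the component of its coproduct in $W^1\otimes W^1$ involves all the summands. This is impossible for $a\ge3$. For $a=2$ the word has degree $N_1+N_2-3$, whereas such a term has degree at most $N_1+N_2-4$.

Next, for $f,f'\in F_+$, multiplicativity and counitality give
$$(\hat x\otimes\hat y)\psi(ff')=\hat x(f)\hat y(f')+\hat y(f)\hat x(f'),\tag{4.2}$$
which is symmetric in $x$ and $y$. The commutator of $\hat x$ and $\hat y$ in the associative convolution algebra $\mathrm{Hom}(F,\Bbbk)$ is therefore $\widehat{[x,y]}$. This proves the Jacobi identity.

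Finally, $d(s^{-2}\sigma)$ is the sum of $s^{-2}\partial\sigma$, an element of $W^2$, and products of two generators. By (0.1), the products lying in $W^1W^1$ are given by $\Delta_1\sigma$. Also $\hat x\circ d=\widehat{\delta x}$. Apply $\hat x\otimes\hat y$ to $\psi d(s^{-2}\sigma)=d\psi(s^{-2}\sigma)$ and use (4.2) to obtain (4.1). ∎

For $S\subseteq[N]$ with $|S|\ge r+2$, let $1_S$ be the corresponding basis cochain on $\Delta^N_r$. By naturality, $1_S*1_T$ and $[1_S,1_T]$ vanish on every face that does not contain $S\cup T$.

We shall look only at pairs with $S\cup T=[N]$. These are the irreducible pairs in Medina-Mardones's study of cup-$i$ products [Me]. Encode such a pair by a word of length $N+1$, with the letter $u$ on $S\smallsetminus T$, the letter $v$ on $T\smallsetminus S$, and the letter $w$ on $S\cap T$.

We regard words as faces of the cube of dimension $N+1$, with $\partial w=u+v$. A word is *admissible* if $|S|,|T|\ge r+2$. Let $\omega\mapsto\bar\omega$ exchange $u$ and $v$. Define 3-chains in the cube by
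$$\mu_N=\sum(1_S*1_T)([N])\cdot(S,T),\qquad b_N=\mu_N+\bar\mu_N,$$
where the sum is over the admissible words with three letters $w$. The coefficient of $(S,T)$ in $b_N$ is $[1_S,1_T]([N])$. Put also
$$g_N=\sum_{0\le i<j\le N}\bigl(v^iwu^{j-i-1}wv^{N-j}+u^iwv^{j-i-1}wu^{N-j}\bigr).$$

Let $(S,T)$ be an admissible word with two letters $w$. Evaluate (4.1) on $[N]$, with $x=1_S$ and $y=1_T$. The first term vanishes, because no proper face contains $S\cup T$. The next two give the coefficient of $(S,T)$ in $\partial\mu_N$. Since $\bar g_N=g_N$, we conclude that
$$\partial\mu_N=g_N\quad\text{and}\quad\partial b_N=0\qquad\text{on admissible words.}\tag{4.3}$$

A word is *balanced* on a set $J$ of positions if it has exactly one $w$ in $J$ and equally many letters $u$ and $v$ in $J$. The following lemma is a combinatorial form of the Borsuk–Ulam theorem.

**Lemma 4.3.** *Let $J,J'\subseteq[N]$ be sets of odd cardinality that lie in disjoint arcs of the cyclically ordered set $[N]$. Suppose that $|J|+|J'|\ge2r+2$, and let $m\notin J\cup J'$. Then the support of $b_N$ contains a word that is balanced on $J$ and on $J'$ and has the letter $w$ at $m$.*

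*Proof.* On the cube with coordinates $J$, the indicator function of the balanced edges is a cocycle. Indeed, it is the coboundary of the indicator function of the vertices at which $u$ has the majority. The same holds for $J'$.

Let $\kappa$ be the indicator function of the 2-dimensional words that are balanced on $J$ and $J'$ and have $u$ at $m$. It follows that $\delta\kappa$ is the indicator function of the set $\mathcal B$ of 3-dimensional words described in the statement. The words in the support of $\kappa$ are admissible, since for them
$$|S|,|T|\ge\tfrac12(|J|+|J'|)+1\ge r+2.$$
By (4.3), $\langle\delta\kappa,\mu_N\rangle=\langle\kappa,g_N\rangle$.

In a word of $g_N$, the two letters $w$ cut the cycle $[N]$ into an arc of letters $u$ and an arc of letters $v$. Such a word is balanced on $J$ and $J'$ exactly when the letters $w$ sit at the medians of $J$ and $J'$ in their arcs. There are two such words, and exactly one has $u$ at $m$.

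Thus the coefficients of $\mu_N$ on $\mathcal B$ add up to 1. The involution $\omega\mapsto\bar\omega$ acts freely on $\mathcal B$, so $b_N$ does not vanish on $\mathcal B$. ∎

**Definition.** A three-element set $\tau\subseteq[N]$ is *rigid* if no word in the support of $b_N$ has both a $u$ and a $v$ in $\tau$.

**Lemma 4.4.** *If $N\ge r+2$, then every $j$ with $0<j<N$ belongs to a rigid subset of $[N]$.*

*Proof.* Apply Lemma 4.3 to $N'=2N-2$, with
$$J=\{0,\dots,2j-2\},\qquad m=2j-1,\qquad J'=\{2j,\dots,N'\}.$$
We obtain a word $(S',T')$ in the support of $b_{N'}$ with $|S'|=N+1$. Identify $S'$ with $[N]$ in the order-preserving way. Then $m$ corresponds to $j$, so $\tau=S'\cap T'$ becomes a three-element subset of $[N]$ containing $j$.

Suppose that a word $(S,T)$ in the support of $b_N$ has both a $u$ and a $v$ in $\tau$. Regard $S$ and $T$ as subsets of $S'$, and consider the cochains $x=1_S$, $y=1_T$ and $z=1_{T'}$ on $\Delta^{N'}_r$.

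The cochain $[x,y]$ has degree $N$, and $S\cup T=S'$. Hence $[x,y]$ is a nonzero multiple of $1_{S'}$, and $[[x,y],z]\ne0$.

On the other hand, $T\cap T'$ is a proper subset of $\tau$, so $|T\cup T'|\ge|T|+|T'|-2$. The cochain $[y,z]$ is evaluated on faces with $|T|+|T'|-3$ vertices. None of these contains $T\cup T'$, so $[y,z]=0$. Likewise $[z,x]=0$. This contradicts the Jacobi identity. ∎

*Proof of Theorem 4.1.* Let $N=6r+4$ and $J=\{1,\dots,2r+1\}$. For each $j\in J$ choose a rigid set $\tau_j$ containing $j$. These sets cover at most $6r+3$ of the $6r+5$ positions, so there are distinct positions $l$ and $m$ outside all of them.

By Lemma 4.3 with $J'=\{l\}$, the support of $b_N$ contains a word $\omega$ that is balanced on $J$ and has its letters $w$ at $l$, at $m$ and at some $j\in J$. The other two letters of $\omega$ in $\tau_j$ are not $w$. By rigidity they are equal, say to $u$.

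Let $\omega'$ be obtained from $\omega$ by putting $v$ at $j$. It has two letters $w$, and $r$ letters of each other kind in $J\smallsetminus\{j\}$, so it is admissible. By (4.3), its coefficient in $\partial b_N$ is zero.

Hence $\omega'$ is also a face of a second word in the support of $b_N$, obtained by putting $w$ at some position other than $j$. That word has $v$ at $j$, and $u$ at one or both of the other positions of $\tau_j$. This contradicts the rigidity of $\tau_j$. ∎

## 5. Suspensions

In this section $R=\mathbb Z$, and $E$ denotes simplicial suspension. The remark that closes section 4 of [HPST] announces that, for 1-reduced $L$, the coalgebra $\Omega C(EL)$ has an Alexander–Whitney structure for which $Sz_{EL}$ is a morphism of Alexander–Whitney coalgebras. It conjectures the analogous statement for higher suspensions and correspondingly higher cobar constructions.

By [HPST, Lemma 1.4], a morphism $A\to C(X)$ of Alexander–Whitney coalgebras, even of weak ones, induces a strictly comultiplicative map $\Omega A\to(\Omega C(X),\psi_X)$. Here $C(X)$ carries its canonical structure. We show that no such map exists.

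**Theorem 5.1.** *Let $k\ge1$ and $m\ge2$. Suppose given a cobar tower of height $k$ on the simplicial sets $E^kL$, natural in $L\in\mathbf{sSet}_{m-1}$. Write*
$$A(L)=A_k(E^kL),\qquad X(L)=G^kE^kL,\qquad\theta=\theta_k.$$
*There is a finite $L$ for which no algebra map $\Theta:\Omega A(L)\to\Omega C(X(L))$ with linear part $\theta$ satisfies*
$$\psi_{X(L)}\Theta=(\Theta\otimes\Theta)\psi$$
*for any linear map $\psi:\Omega A(L)\to\Omega A(L)\otimes\Omega A(L)$.*

For $k=1$ the hypothesis is automatically satisfied, and $\theta=Sz_{EL}$.

*Proof.* Suppose that $\Theta$ and $\psi$ exist, and reduce modulo 2. Evaluate the equation on a generator $s^{-1}a$, project to word length $(1,1)$, and add the transpose. The contribution of the decomposable part of $\Theta(s^{-1}a)$ is symmetric, as in (4.2), so it cancels. By (0.1),
$$(1+\mathrm{sw})\Delta_1(\theta a)\in\operatorname{Im}\theta\otimes\operatorname{Im}\theta\qquad\text{for all }a\in A(L)_+,\tag{5.1}$$
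where $\mathrm{sw}$ exchanges the tensor factors. We choose $L$ and $a$ so that (5.1) fails.

*The choice of $L$ and $a$.* Let $P$ be the $(2m-1)$-skeleton of the standard simplicial $K(\mathbb Z/2,m)$. The operation $Sq^{m-1}$ is nonzero on its fundamental class. The simplicial group $X_0=X(P)$ is $(m-1)$-reduced and models $\Omega^k\Sigma^k|P|$. By Freudenthal's theorem, the fundamental class is the restriction of the class of an $m$-cocycle $\xi$ on $X_0$.

Thus $Sq^{m-1}[\xi]=[\xi\smile_1\xi]\ne0$. Since $\theta$ is a quasi-isomorphism, there is $c\in A(P)_{2m-1}$ with $(\xi\smile_1\xi)(\theta c)=1$. Write $\theta c=\sum z$ as a sum of simplices. For some $i$ with $0\le i<m$,
$$\sum_z\xi(z_{i\dots i+m})\,\xi(z_{0\dots i\;i+m\dots2m-1})=1.\tag{5.2}$$

Let $L=P\vee P$, and let $a=c_1c_2$ be the product of the two copies of $c$. The two collapse maps induce a homomorphism $\pi:X(L)\to X_0\times X_0$. Since $\theta$ is natural and multiplicative, $\pi_\sharp\theta(a)$ is the shuffle product $\theta c\times\theta c$.

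As a graded module, $A(L)_+$ is a natural sum of shifted tensor powers of $C_+(L)$, and the $t$-th powers lie in degrees at least $tm$. Hence $A(L)_{2m-1}$ is the sum of the two copies of $A(P)_{2m-1}$. It follows that
$$\pi_\sharp\theta\bigl(A(L)_{2m-1}\bigr)\subseteq C(X_0\vee X_0).\tag{5.3}$$

*Two test cochains.* Let $\gamma$ be a lattice path from $(0,0)$ to $(m,m)$ with steps $\rightarrow$, $\uparrow$ and $\nearrow$. Together with two nondegenerate $m$-simplices $y,y'$ of $X_0$, it determines a nondegenerate simplex of $X_0\times X_0$. By the Eilenberg–Zilber lemma, this simplex determines $\gamma$, $y$ and $y'$.

Let $\xi_\gamma$ be the cochain with value $\xi(y)\xi(y')$ on these simplices and value zero on all others. It vanishes on $X_0\vee X_0$. Let $\beta$ and $\alpha$ be the cochains associated with the paths
$$\rightarrow^m\uparrow^m\qquad\text{and}\qquad\rightarrow^i\uparrow^i\nearrow\;\rightarrow^{m-1-i}\uparrow^{m-1-i},$$
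respectively. Their degrees are $2m$ and $2m-1$.

*The computation.* For $(2m-1)$-simplices $z$ and $z'$, the product $z\times z'$ is a sum over paths with steps $\rightarrow$ and $\uparrow$. In each term of $\Delta_1(z\times z')$, the first factor is given by a subpath. The second factor is obtained by replacing that subpath with a single step.

Since $X_0$ is $(m-1)$-reduced, the first factor lies in $X_0\vee X_0$ unless the subpath has at least $m$ steps of each kind. A subpath with $2m-1$ steps does not, so
$$(\alpha\otimes\beta)\Delta_1(z\times z')=0.$$

For $\beta\otimes\alpha$, the first factor forces the subpath to be $\rightarrow^m\uparrow^m$, and the second factor then determines the rest of the path. The only possible contribution therefore comes from
$$\rightarrow^i\uparrow^i\,(\rightarrow^m\uparrow^m)\,\rightarrow^{m-1-i}\uparrow^{m-1-i}.$$
Its value is the product of the summands of (5.2) for $z$ and for $z'$. Summing over $z$ and $z'$, we obtain
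$$(\beta\otimes\alpha)(1+\mathrm{sw})\Delta_1(\pi_\sharp\theta a)=1.$$
By (5.3), however, $\alpha$ vanishes on the image of $\pi_\sharp\theta$. Since $\Delta_1$ is natural, this contradicts (5.1). ∎

**Remark.** The case $k=1$ contradicts the announcement recalled above. It also contradicts the assertion, made without proof in the same remark of [HPST], that $Sz_K$ is a morphism of weak Alexander–Whitney coalgebras for every 2-reduced $K$. It does not affect the theorem of [HPS] that $Sz_{EL}$ is a strict map of Hopf algebras, which concerns a single cobar construction.
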